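# Exact rates for online drift estimation in mean-field particle systems, with or without a phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sharrock, Kantas, Parpas and Pavliotis introduced an online estimator for McKean–Vlasov models. For contractive dynamics in dimension $d\ge3$, they bounded its mean square error by a constant times $\gamma_t+N^{-1/(2d)}$, where $\gamma_t$ is the learning rate and $N$ the number of particles. We prove that, once the initial guess is forgotten, the exact order is $\gamma_t/N$ in every dimension. We need neither a unique equilibrium nor uniform-in-time propagation of chaos, so the result holds across phase transitions. When the limiting Fisher information is unique, we also obtain the exact constant, a central limit theorem as $N,t\to\infty$ jointly, and an efficient online estimator. A modified recursion attains the rate $1/(Nt)$ without any concavity assumption.

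## 1. Introduction

For $\theta\in\mathbb R^p$ and $x\in\mathbb R^d$, let
$$B(\theta,x,\mu)=b(\theta,x)+\int\phi(\theta,x,y)\,\mu(dy).$$
We write $B_*,b_*,\phi_*$ for these functions at the true parameter $\theta_*$. The data are
$$dX^i_t=B_*(X^i_t,\lambda_t)\,dt+dW^i_t,\qquad 1\le i\le N. \tag{1}$$
The $W^i$ are independent Brownian motions. The $X_0^i$ are i.i.d., independent of the $W^i$, and have a fixed law with all moments finite. Let $\mu^N_t=\frac1N\sum_i\delta_{X^i_t}$. As in [1], there are two cases:

- **Case I:** $\lambda_t=\mathrm{Law}(X^i_t)$ (independent McKean–Vlasov paths).
- **Case II:** $\lambda_t=\mu^N_t$ (interacting particles).

Put $G=\partial_\theta B\in\mathbb R^{d\times p}$ and $L=-\frac12|B-B_*|^2$. For $1\le n\le N$ and a fixed initial value, consider
$$d\theta_t=\frac{\gamma_t}{n}\sum_{i\le n}\Big[\nabla_\theta L(\theta_t,X^i_t,\mu^N_t)\,dt+G(\theta_t,X^i_t,\mu^N_t)^\top dW^i_t\Big]. \tag{2}$$
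The choices $n=1$ and $n=N$ give the estimators of [1]. In Case II the bracket equals $G^\top(dX^i_t-B\,dt)$, which is computable from the data.

### Previous results

The main result of [1] (Theorems 2.2\* and 3.2\*) states that, for $n\in\{1,N\}$ and large $t$,
$$\mathbb E|\theta_t-\theta_*|^2\le\Big(K_1+\frac{K_2}{n}\Big)\gamma_t+K_3\,\alpha(N)+\frac{K_4}{\sqrt N}. \tag{3}$$
Here $\alpha(N)$ equals $N^{-1/4}$, $N^{-1/4}\log(1+N)^{1/2}$ or $N^{-1/(2d)}$ for $d=1$, $d=2$ or $d\ge3$, and $K_4=0$ in Case I. The dynamics are assumed contractive and the limiting contrast strongly concave. If the finite-$N$ contrast is strongly concave, the last two terms disappear, but $K_1\gamma_t$ remains (Theorems 2.2 and 3.2 of [1]). Neither bound improves on the order $\gamma_t$, however many particles are observed.

Sharrock, Kantas and Pavliotis [2] extend the theory to degenerately convex potentials and to an estimator using three particles. They prove $L^2$ rates and a central limit theorem under strong concavity. In [3] they treat a single observed particle. Both papers rely on ergodicity and uniform-in-time propagation of chaos. For models with several invariant measures, [2] gives numerical evidence only.

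For a fixed ergodic diffusion, rates and central limit theorems are in [4, 5]. For the offline maximum likelihood estimator, Chen [6] obtained the rate $(Nt)^{-1/2}$ for linear interactions, and Della Maestra and Hoffmann [7] proved efficiency on a fixed time interval.

### What is new

To my knowledge, the following results are new.

1. The terms $K_1\gamma_t$, $K_3\alpha(N)$ and $K_4/\sqrt N$ in (3) can be replaced by a single transient term. The remaining order $\gamma_t/n$ has a matching lower bound, and the upper bound extends to all moments (Theorem 1).
2. This holds without contractivity, uniqueness of equilibrium, or uniform-in-time propagation of chaos.
3. We find the limit law and exact constant as $N,t\to\infty$ jointly (Theorem 2), and give an efficient online estimator in that regime (Theorem 3).
4. For a modified recursion, identifiability can replace concavity (Theorem 4).

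The proofs adapt several known ideas: conditional excitation conditions from adaptive filtering [8], the use of Poincaré recurrence in stochastic approximation [9], Sznitman's coupling [10], and Le Cam's one-step estimator in process form [11].

## 2. Results

Write $m_j(\mu)=\int|x|^j\,d\mu$, and let $\mathcal P_j$ be the set of laws with $m_j<\infty$. We use $\|\cdot\|_r$ for the $L^r(\mathbb P)$ norm and $\mathbb E_s$ for conditional expectation given the past up to time $s$. Matrices carry the Frobenius norm. Constants never depend on $N$, $n$ or time.

**(A1)** The function $b_*$ is locally Lipschitz. For some $K,\ell\ge0$ and $c_0>0$,
$$\langle x-x',b_*(x)-b_*(x')\rangle\le K|x-x'|^2,\qquad \langle x,b_*(x)\rangle\le K-(2\ell+c_0)|x|^2 .$$
The function $\phi_*$ is $\ell$-Lipschitz in each variable, and $|\phi_*(0,0)|\le K$.

**(A2)** The function $\psi(\theta,\xi)=b(\theta,x)+\phi(\theta,x,y)$, where $\xi=(x,y)$, is $C^2$ in $\theta$. For some integer $q\ge1$ and all $\theta$,
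$$|\partial_\theta\psi|+|\partial^2_\theta\psi|\le K(1+|\xi|^q),\qquad |\partial_\theta\psi(\theta,\xi)-\partial_\theta\psi(\theta,\xi')|\le K|\xi-\xi'|(1+|\xi|^q+|\xi'|^q).$$

**(A3)** $\langle\theta,\nabla_\theta L(\theta,x,\mu)\rangle\le K(1+|x|^{2q}+m_{2q}(\mu))$.

Fix $k=8q$. Under (A1), the McKean–Vlasov equation with drift $B_*$ is well posed in $\mathcal P_j$ for every $j\ge2$ [12, Theorem 2.1]. Let $S_t\mu$ be its law at time $t$ when started from $\mu$. Define the **recurrent set**
$$\mathcal R=\{\pi\in\mathcal P_k:\ W_2(S_{t_j}\pi,\pi)\to0\text{ for some }t_j\to\infty\}.$$
We will see that it is nonempty. If every trajectory converges, it is the set of stationary laws. The contrast and the Fisher information at $\pi$ are
$$\mathcal L_\pi(\theta)=\int L(\theta,x,\pi)\,\pi(dx),\qquad I(\pi)=\int (G^\top G)(\theta_*,x,\pi)\,\pi(dx).$$

**(A4)** There is $\eta>0$ such that $\langle\theta-\theta_*,\nabla\mathcal L_\pi(\theta)\rangle\le-\eta|\theta-\theta_*|^2$ for all $\theta$ and all $\pi\in\mathcal R$.

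**(A5)** The learning rate is positive and nonincreasing, with $\int_0^\infty\gamma_t^2\,dt<\infty$. The function $1/\gamma$ is Lipschitz, and its derivative tends to some $\beta\in[0,2\eta)$.

The model assumptions of [1] imply (A1)–(A4):

- Their B.1–B.2 give (A1) and $\mathcal R=\{\mu_\infty\}$.
- Their C.1, with growth bounds uniform in $\theta$ as used there, gives (A2).
- Their E.1 then gives (A3), and their F.2 gives (A4). Their E.2 is not needed.

Condition (A5) takes the place of their G.1–G.2. It covers $\gamma_t=c(c'+t)^{-\delta}$ for $\frac12<\delta\le1$. For $\delta=1$ it requires $2c\eta>1$, where [1] takes $c\eta>1$.

Put $\Gamma_t=\int_0^t\gamma_u\,du$, and fix $\kappa\in(\beta/2,\eta)$.

**Theorem 1 (exact rate).** Assume (A1)–(A5), in Case I or II. There are constants $N_0$, $t_0$, $c>0$ and $C_r$ such that, for all $N\ge N_0$, $1\le n\le N$ and $r\ge2$,
$$\|\theta_t-\theta_*\|_r\le C_r\Big(\sqrt{\gamma_t/n}+e^{-\kappa\Gamma_t}\Big)\qquad(t\ge0),$$
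$$\|\theta_t-\theta_*\|_2\ge c\sqrt{\gamma_t/n}\qquad(t\ge t_0).$$

Since $\Gamma_t\to\infty$ and $(\log(1/\gamma_t))'=(\beta+o(1))\gamma_t$, we have $e^{-2\kappa\Gamma_t}=o(\gamma_t)$. So Theorem 1 implies (3) for $N\ge N_0$.

A threshold $N_0$ is necessary. For $B=-x-\theta(x-\int y\,d\mu)$ and $N=1$, the estimator never moves.

For $n=N$, the transient term is dominated after the time
$$t_N=\inf\{t:\ Ne^{-2\kappa\Gamma_u}\le\gamma_u\text{ for all }u\ge t\}.$$
If $\gamma_t=c(1+t)^{-\delta}$ with $\delta<1$, then $t_N\asymp(\log N)^{1/(1-\delta)}$.

Condition (A4) can often be checked without knowing the long-time dynamics.

**Corollary.** Assume (A1)–(A2) and that $B$ is affine in $\theta$. Suppose that, for every $\mu\in\mathcal P_k$ with a strictly positive density, the columns of $G(\cdot,\mu)$ are linearly independent functions of $x$. Then (A3) and (A4) hold.

**Example.** Take $d=1$ and
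$$B=\theta^{(1)}(x-x^3)-\theta^{(2)}\Big(x-\int y\,d\mu\Big),\qquad \theta_*^{(1)}>0 .$$
Conditions (A1)–(A2) hold. The columns of $G$ are polynomials of degrees three and one, so Theorem 1 applies. If $\theta_*^{(2)}/\theta_*^{(1)}>0$ is fixed and $\theta_*^{(1)}$ is large, this model has several stationary laws [13].

The next two theorems use one more condition, which holds in the setting of [1].

**(A6)** There is a positive definite matrix $I_*$ with $I(\pi)=I_*$ for all $\pi\in\mathcal R$.

**Theorem 2 (joint limit law).** Assume (A1)–(A6) and $n=N$, in Case I or II. As $N\to\infty$, for any $t=t(N)\ge t_N$,
$$\sqrt{N/\gamma_t}\,(\theta_t-\theta_*)\Rightarrow\mathcal N(0,\Sigma),\qquad\Sigma=I_*(2I_*-\beta\,\mathrm{Id})^{-1},$$
and all moments converge. In particular, if $\beta=0$, then $\mathbb E|\theta_t-\theta_*|^2\sim p\gamma_t/(2N)$.

**Theorem 3 (efficiency).** Assume (A1), (A2) and (A6), in Case II. Let $\bar\theta$ be a progressively measurable estimator with
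$$\|\bar\theta_u-\theta_*\|_4^2\le \frac{C}{N\sqrt u}\qquad(u\ge s_N).$$
Let $B^i_u$ and $G^i_u$ denote $B$ and $G$ evaluated at $(\bar\theta_u,X^i_u,\mu^N_u)$. Set
$$\hat\theta_t=\Big(\sum_i\int_{s_N}^tG_u^{i\top}G^i_u\,du\Big)^{-1}\sum_i\int_{s_N}^tG_u^{i\top}\big[dX^i_u-B^i_u\,du+G^i_u\bar\theta_u\,du\big],$$
with $\hat\theta_t=0$ if the matrix is singular. If $N,t\to\infty$ and $s_N/t\to0$, then
$$\sqrt{Nt}\,(\hat\theta_t-\theta_*)\Rightarrow\mathcal N(0,I_*^{-1}).$$
If the particle system does not explode for parameters near $\theta_*$, then the model is locally asymptotically normal, and $\hat\theta_t$ is regular and attains the Hájek–Le Cam bound.

Both integrals are updated online. Under the assumptions of Theorem 1, one may take $\bar\theta=\theta$ with $n=N$ and $s_N=t_N$.

**Theorem 4 (no concavity).** Assume (A1)–(A2), in Case II. Let $\theta_*$ lie in the interior of a known compact set $\Theta$. Suppose that, for some $\eta>0$,
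$$-2\mathcal L_\pi(\theta)\ge\eta|\theta-\theta_*|^2\qquad(\theta\in\Theta,\ \pi\in\mathcal R). \tag{4}$$
For every $m\ge1$ there are $N_0$ and an online estimator $\tilde\theta$, whose state has dimension independent of $N$ and $t$, such that
$$\|\tilde\theta_t-\theta_*\|_r\le C_r\big((Nt)^{-1/2}+t^{-m}\big)\qquad(N\ge N_0,\ t\ge1,\ r\ge2).$$
Its tuning depends only on $m$, $\Theta$, $\eta$ and the constants in (A1)–(A2).

When $\mathcal R=\{\mu_\infty\}$, condition (4) says exactly that $\theta_*$ is the only zero of the contrast in $\Theta$ and that $I(\mu_\infty)$ is nonsingular. In Theorem 3 one may also take $\bar\theta=\tilde\theta$ and $s_N=N^{1/(2m-1)}$.

**Scope.** The threshold $N_0$ and the constants come partly from compactness and are not explicit. We prove no limit law when (A6) fails. We do not treat the superlinear interactions of [2] or the sparse observations of [2, 3].

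## 3. Averaging without ergodicity

Put $\varepsilon=n^{-1/2}$. Consider families of random variables indexed by $N$, $n$ and time. Call such a family $\xi$ **tame** if
$$|\xi|\le C+\varepsilon\zeta,$$
where $C$ is a constant and the family $\zeta\ge0$ is bounded in every $L^r$, $r<\infty$. Sums, products and weighted time averages of tame families are tame, by the inequalities of Hölder and Minkowski.

### Moments

Let $\nu_t=\frac1n\sum_{i\le n}\delta_{X^i_t}$ and $\omega_t=(\nu_t,\mu^N_t,\lambda_t)$. For $\omega=(\nu,\mu,\lambda)$ and even $j\ge2$, set
$$V_j(\omega)=1+m_j(\nu)+m_j(\mu)+(1+4\ell/c_0)\,m_j(\lambda).$$
By (A1) and the inequality $j|x|^{j-1}m_1\le(j-1)|x|^j+m_j$,
$$\big(\tfrac12\Delta+B_*(x,\lambda)\cdot\nabla\big)|x|^j\le C_j-(c_0+\ell)|x|^j+\ell\,m_j(\lambda). \tag{5}$$
Itô's formula therefore gives, in both cases and for a constant $R_j$,
$$dV_j(\omega_t)\le\tfrac{c_0}2\big(R_j-V_j(\omega_t)\big)dt+d\mathcal M_t,\qquad d\langle\mathcal M\rangle_t\le C\varepsilon^2V_{2j}(\omega_t)\,dt,$$
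where $\mathcal M$ is a local martingale. Hence
$$\mathbb E_sV_j(\omega_t)\le R_j+e^{-c_0(t-s)/2}V_j(\omega_s). \tag{6}$$
Since $V_j^r\le CV_{jr}$ for integers $r$, all moments of $V_j(\omega_t)$ are uniformly bounded. Moreover,
$$V_j(\omega_t)\le R_j+V_j(\omega_0)+\int_0^te^{-c_0(t-u)/2}\,d\mathcal M_u .$$
The initial term is tame by the Marcinkiewicz–Zygmund inequality. The integral is $O(\varepsilon)$ in every $L^r$ by the Burkholder–Davis–Gundy (BDG) inequality. Thus $V_j(\omega_t)$ is tame.

### A deterministic flow

Let $Q^\lambda_t$ be the transition kernel, from time $0$ to time $t$, of
$$dY_u=B_*(Y_u,S_u\lambda)\,du+dW_u .$$
Then $\lambda Q_t^\lambda=S_t\lambda$, and
$$\mathbf S_t(\nu,\mu,\lambda)=(\nu Q^\lambda_t,\ \mu Q^\lambda_t,\ \lambda Q^\lambda_t)$$
is a semiflow on $\mathcal P_k^3$.

The set $\mathcal K_R=\{V_k\le R\}$ is $W_2$-compact because $k>2$. By (5), it is forward invariant for $R\ge R_k$. The semiflow is jointly continuous on it. Indeed, synchronous coupling and Gronwall's lemma give Lipschitz dependence on the initial point, locally uniformly in time. Path continuity and the bound on the $k$-th moment give continuity in time.

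Inequality (5) also gives a constant $R_*$ with
$$m_k(S_t\lambda)\le R_*+e^{-c_0t}\big(m_k(\lambda)-R_*\big). \tag{7}$$
In particular, $m_k(\pi)\le R_*$ for every $\pi\in\mathcal R$.

Finally, the drift of $Y$ is locally bounded and $Y$ does not explode. By Girsanov's theorem with localization, each $Q_1^\lambda(x,\cdot)$ is equivalent to Lebesgue measure.

### The averaging estimate

Call a class $\mathcal G$ of functions on $(\mathbb R^d)^6$ **admissible** if, with a common constant $C$,
$$|f(\xi)|\le C(1+|\xi|^{k/2}),\qquad|f(\xi)-f(\xi')|\le C|\xi-\xi'|\big(1+|\xi|^{k/2}+|\xi'|^{k/2}\big).$$
Write $f[\omega]=f[\nu,\mu]=\int f\,d(\nu\otimes\mu^{\otimes5})$. Products of at most four entries of $\partial_\theta\psi$ satisfy these bounds, uniformly in the parameters at which they are evaluated.

**Proposition 5.** Assume (A1). Let $\mathcal G$ be admissible, with $f[\pi,\pi]\ge0$ for all $f\in\mathcal G$ and $\pi\in\mathcal R$. For every $\delta>0$ there are $N_0$ and $C$ such that, for all $N\ge N_0$, $n\le N$, $f\in\mathcal G$ and $s\le t$,
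$$\mathbb E_s\int_s^tf[\omega_u]\,du\ge-\delta(t-s)-CV_{2k}(\omega_s).$$

**Proof.** Fix $R\ge R_k$, to be chosen in Step 3.

*Step 1: the deterministic flow.* We claim that there is $T\ge1$ with
$$\int_0^Tf[\mathbf S_u\omega]\,du\ge-\delta T\qquad(f\in\mathcal G,\ \omega\in\mathcal K_R). \tag{8}$$

By Cauchy–Schwarz, the maps $f[\cdot]$ are uniformly $W_2$-Lipschitz on $\mathcal K_R$. So $g=\inf_ff[\cdot]$ is continuous there.

If (8) fails for every $T$, there are $\omega^{(j)}\in\mathcal K_R$ such that $g$ has integral less than $-\delta$ against $j^{-1}\int_0^j\delta_{\mathbf S_u\omega^{(j)}}\,du$. Any weak limit point $\Xi$ of these measures is $\mathbf S$-invariant and satisfies $\int g\,d\Xi\le-\delta$.

By Poincaré's recurrence theorem, $\Xi$-almost every $\omega=(\nu,\mu,\lambda)$ satisfies $\mathbf S_{t_j}\omega\to\omega$ for some $t_j\to\infty$. For such $\omega$ we have $\lambda\in\mathcal R$. Total variation is weakly lower semicontinuous and is not increased by Markov kernels, so
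$$\|\nu-\lambda\|_{TV}\le\liminf_j\|(\nu-\lambda)Q^\lambda_{t_j}\|_{TV}\le\|(\nu-\lambda)Q^\lambda_1\|_{TV}.$$
If $\nu\ne\lambda$, then $Q_1^\lambda$ maps the positive and negative parts of $\nu-\lambda$ to equivalent nonzero measures. The right side is then strictly smaller than the left, which is impossible.

Hence $\nu=\lambda$, and likewise $\mu=\lambda$. Thus $g\ge0$ holds $\Xi$-almost everywhere, a contradiction. This proves (8). The same construction, applied to any single orbit, shows that $\mathcal R\neq\emptyset$.

*Step 2: one block of length $T$.* Condition on the past at time $s$, and suppose that $\omega_s\in\mathcal K_R$. For $0\le u\le T$ let
$$dY^i_u=B_*(Y^i_u,S_u\lambda_s)\,du+dW^i_{s+u},\qquad Y^i_0=X^i_s .$$
These processes are conditionally independent. In Case I, $Y^i_u=X^i_{s+u}$.

In Case II, their conditional laws $p^j_u$ have average $S_u\lambda_s$. Put
$$\varrho^i_u=\frac1N\sum_j\Big[\phi_*(Y^i_u,Y^j_u)-\int\phi_*(Y^i_u,y)\,p^j_u(dy)\Big].$$
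The $j$-th summand is bounded by $\ell(|Y^j_u|+\mathbb E_s|Y^j_u|)$. Given $Y^i_u$, the summands with $j\ne i$ are independent and centred. So $\mathbb E_s|\varrho^i_u|^2\le C_R/N$.

By (A1), the function $e(u)=\max_i\mathbb E_s|X^i_{s+u}-Y^i_u|^2$ satisfies $e(u)\le\int_0^u(Ce(v)+C_R/N)\,dv$. Gronwall's lemma gives $e(u)\le C_{R,T}/N$.

Now choose independent indices, $i_1$ uniform on $\{1,\dots,n\}$ and $i_2,\dots,i_6$ uniform on $\{1,\dots,N\}$. Put
$$\xi=(X^{i_l}_{s+u})_{l\le6},\qquad \xi'=(Y^{i_l}_u)_{l\le6}.$$
Define $\xi''$ like $\xi'$, but use a conditionally independent copy of the array $Y$ in each coordinate. Then
$$\mathbb E_sf(\xi)=\mathbb E_sf[\omega_{s+u}],\qquad \mathbb E_sf(\xi'')=f[\mathbf S_u\omega_s].$$

All three vectors have conditional $k$-th moment at most $C_R$. We have $\mathbb E_s|\xi-\xi'|^2\le6e(u)$. Given distinct indices, $\xi'$ and $\xi''$ have the same law, and the indices fail to be distinct with probability at most $15/N$. Two applications of Cauchy–Schwarz give
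$$\big|\mathbb E_sf[\omega_{s+u}]-f[\mathbf S_u\omega_s]\big|\le C_{R,T}N^{-1/2}.$$
Choose $N_0$ so that the right side is at most $\delta$ for $N\ge N_0$.

*Step 3: summing blocks.* If $\omega_s\notin\mathcal K_R$, then (6) gives
$$\mathbb E_s|f[\omega_{s+u}]|\le CV_k(\omega_s)\le C_1V_{2k}(\omega_s)/R,$$
with $C_1$ independent of $R$ and $T$. Together with Steps 1 and 2, this shows that, for every value of $\omega_s$,
$$\mathbb E_s\int_s^{s+T}f[\omega_u]\,du\ge-2\delta T-\frac{C_1T}RV_{2k}(\omega_s).$$
Apply this to each complete block of length $T$ in $[s,t]$, take $\mathbb E_s$, and use (6). The last, incomplete block contributes at least $-CTV_k(\omega_s)$. The total is at least
$$-(2\delta+C_1R_{2k}/R)(t-s)-C_{R,T}V_{2k}(\omega_s).$$
Take $R\ge C_1R_{2k}/\delta$, and replace $\delta$ by $\delta/3$. ∎

## 4. A stability estimate

The drift in (2) vanishes at $\theta_*$ for every configuration of the particles. Its fluctuations are therefore proportional to the current error. The next proposition uses this to absorb them into the contraction.

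Consider
$$dZ_t=-\gamma_tF_t(Z_t)\,dt+\varepsilon\gamma_t\,dM_t,\qquad d\langle M\rangle_t=A_t\,dt. \tag{9}$$
Here $Z_0$ is fixed, $F$ is a progressively measurable random vector field, and $M$ is a continuous local martingale. Let $P\ge1$ be a continuous, adapted, tame process. We use three hypotheses, each for all $z,z'$ and $s\le t$.

**(H1)** $\operatorname{tr}A_t\le P_t$ and $\langle\theta_*+z,F_t(z)\rangle\ge-P_t$.

**(H2)** $|F_t(z)|\le P_t|z|$ and $|F_t(z)-F_t(z')|\le P_t(1+|z|+|z'|)|z-z'|$.

**(H3)** $\displaystyle\big(\eta_1(t-s)-P_s\big)|z|^2\le\mathbb E_s\int_s^t\langle z,F_u(z)\rangle\,du\le\big(C(t-s)+P_s\big)|z|^2.$

**Proposition 6.** Let $\gamma$ be as in (A5), and let $\beta/2<\kappa<\eta_1$.

(a) Under (H1), $Z$ does not explode and $\sqrt{\gamma_t}\,Z_t$ is tame.

(b) Under (H1)–(H3), $\|Z_t\|_r\le C_r(\varepsilon\sqrt{\gamma_t}+e^{-\kappa\Gamma_t})$ for all $r\ge2$ and $t\ge0$.

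(c) Suppose also that $\mathbb E\int_s^t\operatorname{tr}A_u\,du\ge c(t-s)$ whenever $s$ and $t-s$ exceed a constant, where $c>0$. Then $\|Z_t\|_2\ge c'\varepsilon\sqrt{\gamma_t}$ for some $c'>0$ and all $t$ exceeding a constant.

**Proof of (a).** By (A5), $\gamma_t\le C/\sqrt t$ and $\Gamma_t\le C\sqrt t$. So $\gamma_t(1+\Gamma_t)\le C$. With $\theta_t=\theta_*+Z_t$, Itô's formula and (H1) give
$$|\theta_t|^2\le C+C\int_0^t\gamma_uP_u\,du+2\varepsilon\int_0^t\gamma_u\langle\theta_u,dM_u\rangle. \tag{10}$$
Stop the process on leaving a ball, and put $Q=\|\sup_{u\le t}|\theta_u|^2\|_r$. By BDG and $\int\gamma^2<\infty$, the supremum of the last term in (10) has $L^r$ norm at most $C\varepsilon\sqrt Q$. Thus $Q\le C(1+\Gamma_t)$, uniformly in the ball. This excludes explosion.

Inserting this bound in (10) shows that $|\theta_t|^2/(1+\Gamma_t)$ is tame. Hence so is $\sqrt{\gamma_t}Z_t$.

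**Proof of (b).**

*Step 1: removing tame factors.* Let $\xi$ be tame, $0<\gamma\le1$, and $\|Y\|_{2r}\le C\gamma^{-1/2}$. For every $a>0$,
$$|\xi|\le C+\varepsilon\zeta\le C+\gamma^{-a}+\varepsilon\gamma\,\zeta^{1+1/a}.$$
Hölder's inequality gives the first of the following bounds:
$$\|\xi Y\|_r\le C_a\gamma^{-a}\big(\|Y\|_r+\varepsilon\sqrt\gamma\big),\qquad \mathbb E\big[|\xi||Y|^r\big]\le C_a\gamma^{-a}\big(\|Y\|_r+\varepsilon\sqrt\gamma\big)^r. \tag{11}$$
The second follows by applying the first to $1+|\xi|$, with $a/r$ in place of $a$. Below we take $a=1/8$.

*Step 2: the error changes little over a window.* For large $s$, put
$$\gamma=\gamma_s,\qquad T=\gamma^{-1/4},\qquad t=s+T,\qquad\tau=\gamma T,\qquad y=\|Z_s\|_r+\varepsilon\sqrt\gamma .$$
For $u\in[s,t]$, (A5) gives
$$\gamma/\gamma_u=1+(\beta+o(1))\gamma(u-s)=1+O(\gamma^{3/4}). \tag{12}$$
By (a), we may therefore apply (11) with $Y=Z_u$. The increment $D_u=Z_u-Z_s$ satisfies
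$$|D_u|\le\gamma\int_s^tP_v|Z_v|\,dv+\varepsilon\Big|\int_s^u\gamma_v\,dM_v\Big|.$$
The stochastic integral is $O(\gamma^{7/8})$ in every $L^r$. The first term equals $\gamma^{1/4}$ times the average of $P_v\sqrt\gamma|Z_v|$ over the window. Hence $\gamma^{-1/4}D_u$ is tame.

By (11), the finite quantity $\bar D=\sup_u\|D_u\|_r$ satisfies
$$\bar D\le C\gamma^{5/8}(\bar D+y)+C\varepsilon\gamma^{7/8}.$$
For large $s$, it follows that
$$\|D_u\|_r\le C\gamma^{1/4}y,\qquad\|Z_u\|_r\le2y. \tag{13}$$

*Step 3: freezing the error.* Let $\Psi_u(z)=|z|^{r-2}\langle z,F_u(z)\rangle$ and $w=|Z_u|+|Z_s|$. By (H2),
$$|\Psi_u(Z_u)-\Psi_u(Z_s)|\le CP_u(w^{r-1}+w^r)|D_u|.$$
By (11) and (13),
$$\mathbb E[P_uw^{r-1}|D_u|]\le\|P_uw\|_r\,\|w\|_r^{r-2}\,\|D_u\|_r\le C\gamma^{1/8}y^r .$$
Applying (11) to the tame factor $\gamma^{-1/4}P_u|D_u|$ gives the same bound for $\mathbb E[P_uw^r|D_u|]$. Also, $\mathbb E|\Psi_u(Z_u)|\le C\gamma^{-1/8}y^r$.

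Itô's formula and (12) now yield
$$\mathbb E|Z_t|^r=\mathbb E|Z_s|^r-r\gamma\,\mathbb E\int_s^t\Psi_u(Z_s)\,du+\mathcal I+O(\gamma^{1/8}\tau y^r). \tag{14}$$
Here $\mathcal I$ is the second-order Itô term. By Hölder's inequality, $0\le\mathcal I\le C\tau\varepsilon^2\gamma\,y^{r-2}$.

The vector $Z_s$ is known at time $s$. By (H2) and approximation by simple random variables, we may substitute it for $z$ in (H3). By (11), $\mathbb E[P_s|Z_s|^r]\le C\gamma^{1/8}Ty^r$. Consequently
$$\mathbb E|Z_t|^r\le(1-r\eta_1\tau)\,\mathbb E|Z_s|^r+C\gamma^{1/8}\tau y^r+C\tau\varepsilon^2\gamma\,y^{r-2}.$$
Since $\kappa<\eta_1$, Young's inequality gives, for all $s$ beyond some constant $s_0$,
$$\mathbb E|Z_t|^r\le(1-r\kappa\tau)\,\mathbb E|Z_s|^r+C\tau(\varepsilon^2\gamma)^{r/2}. \tag{15}$$

*Step 4: iteration.* Define
$$s_{j+1}=s_j+\gamma_{s_j}^{-1/4},\qquad \tau_j=\gamma_{s_j}^{3/4},\qquad U_j=\mathbb E|Z_{s_j}|^r,\qquad v_j=(\varepsilon^2\gamma_{s_j})^{r/2}.$$
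Fix $\kappa'\in(\beta/2,\kappa)$. After increasing $s_0$, we have $r\kappa\tau_j\le1$. By (12) and the monotonicity of $\gamma$, we also have
$$v_{j+1}\ge(1-r\kappa'\tau_j)v_j,\qquad e^{-r\kappa(\Gamma_{s_{j+1}}-\Gamma_{s_j})}\ge1-r\kappa\tau_j .$$
Induction using (15) gives $U_j\le C'(v_j+e^{-r\kappa\Gamma_{s_j}})$, provided that $C'r(\kappa-\kappa')\ge C$ and the bound holds for $j=0$. Part (a) supplies the case $j=0$ and covers $t\le s_0$. Estimate (13) covers the times between grid points.

**Proof of (c).** Take $r=2$. Then
$$\mathcal I=\varepsilon^2\int_s^t\gamma_u^2\,\mathbb E\operatorname{tr}A_u\,du\ge \tfrac c2\,\tau\varepsilon^2\gamma .$$
Use the upper bound of (H3) in (14). For $s_0$ large, this gives constants $c_1,C_1>0$ with $C_1\tau_j\le 1$ and
$$U_{j+1}\ge(1-C_1\tau_j)U_j+c_1\tau_jv_j .$$
Since $v_j$ is nonincreasing, $x_j=U_j/v_j$ satisfies $x_{j+1}\ge(1-C_1\tau_j)x_j+c_1\tau_j$. Therefore
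$$x_j\ge\frac{c_1}{C_1}\Big(1-\prod_{i<j}(1-C_1\tau_i)\Big).$$
The product tends to zero because $\Gamma_t\to\infty$. Estimate (13) again covers intermediate times. ∎

## 5. Proofs of Theorem 1 and the Corollary

**Proof of Theorem 1.** For $\theta=\theta_*+z$, define
$$H(\theta;\nu,\mu)=\int_0^1\!\!\int G(\theta,x,\mu)^\top G(\theta_*+vz,x,\mu)\,\nu(dx)\,dv,$$
and put $H_t(\theta)=H(\theta;\nu_t,\mu_t^N)$. Note that $\nabla\mathcal L_\pi(\theta)=-H(\theta;\pi,\pi)z$.

The error $Z_t=\theta_t-\theta_*$ solves (9) with
$$F_t(z)=H_t(\theta_*+z)z,\qquad A_t=\frac1n\sum_{i\le n}(G^\top G)(\theta_t,X^i_t,\mu^N_t).$$
Take $P_t=CV_{2k}(\omega_t)$ with $C$ large. This process is tame. By (A2), $\operatorname{tr}A_t\le P_t$ and
$$|H_t(\theta)|\le P_t,\qquad|H_t(\theta)-H_t(\theta')|\le P_t|\theta-\theta'|,\qquad|A_t-H_t(\theta_*)|\le P_t|Z_t|. \tag{16}$$
Together with (A3), these bounds give (H1) and (H2). The upper bound in (H3) follows from $|H_t|\le CV_k(\omega_t)$ and (6).

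For $z\ne0$, the quantity
$$\frac{\langle z,H(\theta_*+z;\nu,\mu)z\rangle}{|z|^2}-\eta$$
has the form $f_z[\nu,\mu]$, and the class $\{f_z\}$ is admissible. By (A4), $f_z[\pi,\pi]\ge0$ for $\pi\in\mathcal R$. Proposition 5 with $\delta=(\eta-\kappa)/2$ gives the lower bound in (H3), with $\eta_1=\eta-\delta>\kappa$. Proposition 6(b) now proves the upper bound of the theorem.

For the lower bound, let $z\to0$ along a unit vector $e$ in (H3), and use (16):
$$\mathbb E\int_s^t\operatorname{tr}A_u\,du\ge\mathbb E\int_s^te^\top A_ue\,du\ge\eta_1(t-s)-C-\int_s^t\mathbb E[P_u|Z_u|]\,du .$$
By the upper bound, the last integrand tends to zero as $u\to\infty$, uniformly in $N$ and $n$. So Proposition 6(c) applies. ∎

**Proof of the Corollary.** Since $G$ does not depend on $\theta$,
$$\langle\theta,\nabla_\theta L\rangle=-|G\theta|^2+\langle G\theta,G\theta_*\rangle\le|G\theta_*|^2/4 .$$
This gives (A3).

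By (7), the compact set $\mathcal K=\{m_k\le R_*\}$ is forward invariant and contains $\mathcal R$. The compact set $S_1\mathcal K$ contains $S_t\pi$ for all $t\ge1$ and $\pi\in\mathcal R$, so it also contains $\mathcal R$.

Every law in $S_1\mathcal K$ has a strictly positive density. Hence the continuous function $I$ is positive definite on $S_1\mathcal K$, and uniformly so by compactness. Since $\nabla\mathcal L_\pi(\theta)=-I(\pi)(\theta-\theta_*)$, (A4) follows. ∎

## 6. Proofs of Theorems 2 and 3

Here $n=N$. The function $-|I(\mu)-I_*|^2$ equals $f[\mu,\mu]$ for an admissible $f$, and it vanishes on $\mathcal R$. By Proposition 5,
$$\frac1{t-s}\int_s^t\mathbb E|I(\mu^N_u)-I_*|^2\,du\to0\qquad\text{whenever }N\to\infty\text{ and }t-s\to\infty. \tag{17}$$

We use the martingale central limit theorem in the following form. Take a sequence of continuous local martingales started at zero. If their terminal brackets converge in probability to a constant matrix $\Sigma$, then their terminal values converge in law to $\mathcal N(0,\Sigma)$.

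**Proof of Theorem 2.** Letting $\theta\to\theta_*$ in (A4) shows that $I_*\succeq\eta\,\mathrm{Id}$. Note also that $t\ge t_N\to\infty$.

Put $\sigma=\sqrt{\gamma_t/N}$. Fix $R>0$ and define $s$ by $\Gamma_t-\Gamma_s=R$. Then $s\to\infty$ and $t-s\to\infty$. Uniformly for $u\in[s,t]$,
$$\frac{\gamma_u}{\gamma_t}=e^{\beta(\Gamma_t-\Gamma_u)+o(1)},\qquad\gamma_u\le\frac{C_R}{t-s},\qquad\|Z_u\|_r\le C_re^{\kappa R}\sigma. \tag{18}$$
The last bound holds for large $N$, by Theorem 1 and $t\ge t_N$.

Let $E_u=e^{-(\Gamma_t-\Gamma_u)I_*}$. Variation of constants gives
$$Z_t=e^{-RI_*}Z_s+\int_s^t\gamma_uE_u\big(I_*-H_u(\theta_u)\big)Z_u\,du+\varepsilon\int_s^t\gamma_uE_u\,dM_u .$$
The first term has $L^1$ norm at most $Ce^{-(\eta-\kappa)R}\sigma$.

Since $H_u(\theta_*)=I(\mu_u^N)$, estimates (16)–(18) show that the averages over $[s,t]$ of $\|H_u(\theta_u)-I_*\|_2$ and $\|A_u-I_*\|_2$ tend to zero. By Cauchy–Schwarz and (18), the second term is $o(\sigma)$ in $L^1$.

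The third term, divided by $\sigma$, has bracket
$$\int_s^t\frac{\gamma_u^2}{\gamma_t}E_uA_uE_u\,du\ \longrightarrow\ \Sigma_R=\int_0^Re^{\beta v}I_*e^{-2vI_*}\,dv\qquad\text{in }L^1.$$
It therefore converges in law to $\mathcal N(0,\Sigma_R)$.

Now let $R\to\infty$. Then $\Sigma_R\to\Sigma$ and $e^{-(\eta-\kappa)R}\to0$, so $Z_t/\sigma\Rightarrow\mathcal N(0,\Sigma)$. Moments converge because $Z_t/\sigma$ is bounded in every $L^r$. ∎

**Proof of Theorem 3.** Define the normalized score
$$\Delta=(Nt)^{-1/2}\sum_i\int_0^tG(\theta_*,X^i_u,\mu^N_u)^\top dW^i_u .$$
By (17), $\Delta\Rightarrow\mathcal N(0,I_*)$.

Put $\bar Z_u=\bar\theta_u-\theta_*$ and $w^i_u=1+|X^i_u|^q+m_q(\mu^N_u)$. By exchangeability and (6), $w_u^i$ is bounded in every $L^r$. Taylor's formula gives
$$dX^i_u-B^i_u\,du+G^i_u\bar Z_u\,du=dW^i_u+\varrho^i_u\,du,\qquad|\varrho^i_u|\le Cw^i_u|\bar Z_u|^2 .$$
With $J=(Nt)^{-1}\sum_i\int_{s_N}^tG^{i\top}_uG^i_u\,du$, we obtain, whenever $J$ is invertible,
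$$\sqrt{Nt}\,(\hat\theta_t-\theta_*)=J^{-1}(Nt)^{-1/2}\sum_i\int_{s_N}^tG^{i\top}_u\big(dW^i_u+\varrho^i_u\,du\big).$$

The normalized sum containing $\varrho$ has $L^1$ norm at most
$$C(Nt)^{-1/2}\,N\int_0^t\frac{du}{N\sqrt u}\le\frac C{\sqrt N}.$$
Next, $|G^i_u-G(\theta_*,X^i_u,\mu^N_u)|\le Cw^i_u|\bar Z_u|$ and $s_N/t\to0$. By Itô's isometry, the normalized stochastic integral differs from $\Delta$ by $o(1)$ in $L^2$. The same two facts and (17) give $J\to I_*$ in $L^1$. Thus
$$\sqrt{Nt}\,(\hat\theta_t-\theta_*)=I_*^{-1}\Delta+o_{\mathbb P}(1), \tag{19}$$
which proves the limit law.

For $\theta=\theta_*+h/\sqrt{Nt}$, the drift of particle $i$ differs from the true drift by
$$G(\theta_*,X^i_u,\mu^N_u)\,h/\sqrt{Nt}+O\big(w^i_u/(Nt)\big).$$
By Girsanov's formula and (17), the log-likelihood ratio is $h^\top\Delta-\frac12h^\top I_*h+o_{\mathbb P}(1)$. This is local asymptotic normality.

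By (19) and Le Cam's third lemma, $\hat\theta_t$ is regular. By Hájek's convolution theorem, the limit law of any regular estimator is a convolution of $\mathcal N(0,I_*^{-1})$ with another law [14, Chapters 6–8]. So $\hat\theta_t$ is efficient. ∎

## 7. Proof of Theorem 4

We run finitely many recursions, each pulled towards a small ball, and choose among them by likelihood.

*Construction.* Let $\chi:\mathbb R^p\to\mathbb R^p$ be smooth, compactly supported, and equal to the identity on $\Theta$. Replace $\psi(\theta,\cdot)$ by $\psi(\chi(\theta),\cdot)$. This preserves the data, (A2) and (4). It also makes (A3) true, because now $G=0$ for large $|\theta|$.

Letting $\theta\to\theta_*$ in (4) gives $I(\pi)\succeq\eta\,\mathrm{Id}$ on $\mathcal R$. By (A2) and (7), there is $K'$ such that, for all $\pi\in\mathcal R$ and $\theta=\theta_*+z$,
$$|H(\theta;\pi,\pi)|\le K',\qquad|H(\theta;\pi,\pi)-I(\pi)|\le K'|z|,\qquad-2\mathcal L_\pi(\theta)\le K'|z|^2 .$$
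Set
$$\rho=\frac{\eta}{8K'},\qquad\Lambda=2K'+\eta,\qquad\gamma_t=\frac{4m}{\eta(1+t)} .$$
Choose a finite $h$-net $\{\vartheta_j\}\subset\Theta$ with $K'h^2\le\eta\rho^2/2$. Let $\Pi_j$ be the projection onto the closed ball with centre $\vartheta_j$ and radius $\rho$.

Let $\theta^j$ solve (2) with $n=N$, started at $\vartheta_j$, with the additional drift $-\gamma_t\Lambda(\theta^j_t-\Pi_j\theta^j_t)$. Also record
$$l^j_t=\frac1N\sum_i\int_0^t\Big[\big\langle B(\vartheta_j,X^i_u,\mu^N_u),dX^i_u\big\rangle-\tfrac12|B(\vartheta_j,X^i_u,\mu^N_u)|^2\,du\Big].$$
Define $\tilde\theta_t=\theta^j_t$, where $j$ is the smallest index maximizing $l_t^j$.

Every $\theta^j$ satisfies (H1), because $\langle\theta,\theta-\Pi_j\theta\rangle\ge-|\Pi_j\theta|^2/4$. By Proposition 6(a),
$$\|\theta^j_t-\theta_*\|_r\le C_r\sqrt t\qquad(t\ge1). \tag{20}$$
Call $j$ *good* if $|\vartheta_j-\theta_*|\le\rho$, and *bad* otherwise.

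*Good recursions converge.* For good $j$, the map $\mathrm{Id}-\Pi_j$ is monotone and Lipschitz, and it vanishes at $\theta_*$. Also $|\Pi_j\theta-\theta_*|\le2\rho$. Hence
$$\langle z,\theta-\Pi_j\theta\rangle\ge\max\{0,\ |z|^2-2\rho|z|\}.$$
It follows that, for all $\theta$ and all $\pi\in\mathcal R$,
$$\langle z,H(\theta;\pi,\pi)z\rangle+\Lambda\langle z,\theta-\Pi_j\theta\rangle\ge\tfrac\eta2|z|^2 .$$
Indeed, for $|z|\le4\rho$ the left side is at least $(\eta-4\rho K')|z|^2$. For $|z|\ge4\rho$ it is at least $(\Lambda/2-K')|z|^2$.

The additional drift preserves (H2), and it changes each $f_z$ of Section 5 by a uniformly bounded constant. So Proposition 5 gives (H3) with $\eta_1=\eta/3$. Since $\beta=\eta/(4m)$, Proposition 6(b) applies with $\kappa=\eta/4$ and gives
$$\|\theta^j_t-\theta_*\|_r\le C_r\big((Nt)^{-1/2}+t^{-m}\big). \tag{21}$$

*Bad recursions are rarely selected.* Let $\vartheta_{j_*}$ be a net point within distance $h$ of $\theta_*$, and let $j$ be bad. For $\pi\in\mathcal R$,
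$$\mathcal L_\pi(\vartheta_{j_*})-\mathcal L_\pi(\vartheta_j)\ge\tfrac12(\eta\rho^2-K'h^2)\ge\eta\rho^2/4=:2\delta .$$
Put $g_u=\mathcal L_{\mu^N_u}(\vartheta_{j_*})-\mathcal L_{\mu^N_u}(\vartheta_j)$. Then $l^{j_*}_t-l^j_t$ equals $\int_0^tg_u\,du$ plus a martingale that is $O(\sqrt t)$ in every $L^r$.

Split $[0,t]$ into $\lceil\sqrt t\,\rceil$ equal blocks. Write the integral of $g$ over each block as its conditional expectation at the start of the block plus a martingale difference.

By Proposition 5, the conditional expectations sum to at least $\delta t$ minus a term that is $O(\sqrt t)$ in every $L^r$. Each martingale difference is $O(\sqrt t)$ in $L^r$, so by Burkholder's inequality their sum is $O(t^{3/4})$. Markov's inequality gives, for every $r\ge2$,
$$\mathbb P\big(l^j_t\ge l^{j_*}_t\big)\le C_rt^{-r/4}. \tag{22}$$

*Conclusion.* We have
$$\|\tilde\theta_t-\theta_*\|_r\le\sum_{j\text{ good}}\|\theta^j_t-\theta_*\|_r+\sum_{j\text{ bad}}\|\theta^j_t-\theta_*\|_{2r}\,\mathbb P\big(l^j_t\ge l^{j_*}_t\big)^{1/(2r)} .$$
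The first sum is bounded by (21). The second is $O(t^{-m})$, by (20) and by (22) with a sufficiently large exponent. ∎
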